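# A covering proof of the Freitas–Krejčiřík isodiametric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitas and Krejčiřík proved that a closed convex surface of area $A$, diameter $D$ and injectivity radius $\rho$ satisfies $A/D^2\le \pi/2+\ell/\rho$. Here $\ell$ is the length of the cut locus of a point with countably many conjugate cut points. We give a short proof by covering the surface with a ball about the point and a neighbourhood of its cut locus. The proof uses neither symmetrization nor the structure theory of cut loci. It removes the countability hypothesis and replaces $\rho$ by $D$. We also show that their second inequality, stated in terms of Jacobi fields, is one application of the Cauchy–Schwarz inequality.

## 1. Introduction

Let $\Sigma$ be a smooth, closed, connected Riemannian surface with Gauss curvature $K\ge0$. Write $d$ for its distance, $A$ for its area, $D$ for its diameter and $\rho$ for its injectivity radius.

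Fix $p\in\Sigma$. For a unit vector $\theta\in S^1\subset T_p\Sigma$, let $c(\theta)$ be the last time up to which the geodesic $t\mapsto\exp_p(t\theta)$ is minimizing. Put

$$
C_p=\{\exp_p(c(\theta)\theta):\theta\in S^1\},\qquad \ell=\mathcal H^1(C_p),\qquad R=\max_{z\in\Sigma}d(p,z).
$$

Thus $C_p$ is the cut locus of $p$, $\ell$ is its one-dimensional Hausdorff measure, and $\rho\le c(\theta)\le R\le D$. In geodesic polar coordinates at $p$ the metric is $dt^2+F(t,\theta)^2d\theta^2$. Set

$$
M_p=\int_{S^1}\frac{F(c(\theta),\theta)}{c(\theta)}\,d\theta .
$$

### Known results

Alexandrov [1] conjectured that $A/D^2\le\pi/2$ when $\Sigma$ is a sphere. The conjecture is open. The general upper bound $8/\pi$ of Calabi and Cao [4] was improved to $(\sqrt{21}-3)\pi/2$ by Shioya [14], and recently to $2\pi/3$ by Stehlík [15].

Freitas and Krejčiřík proved the following two inequalities for nonnegatively curved spheres [7, Theorems 1 and 2]:

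$$
\frac A{D^2}\le\frac\pi2+\frac{\ell}{\rho}\qquad\text{if the set of conjugate points in $C_p$ is countable,}\tag{1}
$$

$$
\frac A{D^2}\le\frac\pi2+\frac{M_p}{2}\Big(1-\frac{M_p}{4\pi}\Big)\qquad\text{for every }p.\tag{2}
$$

These give the conjecture whenever some cut locus is a single point, and in particular for ellipsoids. Stehlík's bound implies (1) only when $\ell/\rho\ge\pi/6$.

The only proof of (1) and (2) that I know of is the original one. It obtains (2) by symmetrizing $\Sigma$ into a possibly incomplete surface of revolution, embedding this in $\mathbb R^3$, and using Gauss–Bonnet with boundary and Fermi coordinates. It then deduces (1) from an integral formula for $\ell$. That formula rests on the regularity of $c$ from [9, 10] and on the classification of cut points into cleave, branch and conjugate points [9]. It is the source of the countability hypothesis.

### What is new

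**Theorem 1.** *For every $p\in\Sigma$ and every $0<r<R$,*

$$
A\le\pi(R-r)^2+\pi r^2+2r\ell.\tag{3}
$$

*In particular, with no hypothesis on the cut locus,*

$$
\frac A{D^2}\le\frac\pi2+\frac\ell D\le\frac\pi2+\frac\ell\rho.\tag{4}
$$

**Theorem 2** (inequality (2), with a new proof). *For every $p\in\Sigma$,*

$$
\frac A{D^2}\le\frac A{R^2}\le\frac\pi2+\frac{M_p}2\Big(1-\frac{M_p}{4\pi}\Big).
$$

Theorem 1 is proved in Section 2 and Theorem 2 in Section 3. The two proofs are independent, and neither uses a result of [7]. The first needs only two properties of $C_p$: it is path connected, and every point of $\Sigma$ lies on a minimizing geodesic from $p$ to a point of $C_p$.

Section 4 is not needed for either proof. It extends Theorem 1 to nonnegative Ricci curvature in any dimension and shows that (3) is sharp.

### Credit for ideas

The splitting into an inner and an outer region appears in [7] for rotationally symmetric metrics. Our observation is that it can be done on $\Sigma$ itself.

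The Euclidean case of Lemma 4 below is classical. For curves it is associated with Hotelling and Naiman (see [11]), and for connected sets see [13] and [2, Lemma 2.1]. Related estimates for loops in Alexandrov spaces are in [12]. Comparing a ball with holes to its Euclidean model, as in Lemma 3, is the "Swiss cheese" idea of Grove and Petersen [8]. A curvature integral similar to the second one in Section 3 is used in [14, 15].

## 2. Proof of Theorem 1

We use four textbook facts.

* **(a)** The cut time $c$ is continuous [5, Chapter III].
* **(b)** Toponogov's hinge comparison for $K\ge0$ [6, Chapter 2]: let $U_y=\{v\in T_y\Sigma: d(y,\exp_yv)=|v|\}$. Then $d(\exp_yv,\exp_yw)\le|v-w|$ for all $v,w\in U_y$. Also, $\exp_y(U_y)=\Sigma$ by Hopf–Rinow.
* **(c)** A 1-Lipschitz map does not increase Hausdorff measure, and so increases neither length nor area [3, §§1.7, 5.5].
* **(d)** Any two distinct points of a path connected metric space are joined by an arc, that is, an injective path [16, §31].

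Write $|X|$ for area and $B(y,r)$ for the open ball. For a set $S$, put $B(S,r)=\bigcup_{y\in S}B(y,r)$.

**Lemma 3.** *A closed ball of radius $r$ has area at most $\pi r^2$, and for all $x,y\in\Sigma$,*

$$
|B(y,r)\setminus B(x,r)|\le 2r\,d(x,y).
$$

*Proof.* By (b) and (c), the surjection $\exp_y:U_y\to\Sigma$ does not increase area. This gives the first claim.

For the second, let $x=\exp_yv$ with $0\ne v\in U_y$. If $w\in U_y$ and $\exp_yw\in B(y,r)\setminus B(x,r)$, then (b) gives

$$
|w|<r\le|w-v|.
$$

These inequalities define a plane crescent. It lies in a strip of width $2r$ parallel to $v$, and it meets each line parallel to $v$ in length at most $|v|$. So its area is at most $2r|v|=2r\,d(x,y)$. ∎

**Lemma 4.** *If $C\subset\Sigma$ is compact and path connected, then $|B(C,r)|\le\pi r^2+2r\,\mathcal H^1(C)$.*

*Proof.* Every nonempty finite set $S\subset C$ lies in a finite tree contained in $C$. To see this, start from one point of $S$. Using (d), join each further point to the tree built so far by an arc in $C$, stopped where it first meets that tree. Take as vertices the points of $S$ and the stopping points.

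The edges of this tree are arcs with disjoint interiors. An edge with ends $x,y$ has $\mathcal H^1$-measure at least $d(x,y)$, by (c) applied to the function $d(x,\cdot)$.

List the vertices as $x_0,\dots,x_m$ so that each $x_i$ with $i\ge1$ is joined by an edge to an earlier vertex $x_i'$. Adding the balls $B(x_i,r)$ one at a time and using Lemma 3, we get

$$
|B(S,r)|\le\pi r^2+2r\sum_{i=1}^m d(x_i,x_i')\le\pi r^2+2r\,\mathcal H^1(C).
$$

Now let $S$ increase to a countable dense subset of $C$. The sets $B(S,r)$ then increase to $B(C,r)$. ∎

*Proof of Theorem 1.* By (a), $C_p$ is a continuous image of a circle, so Lemma 4 applies to it. Given $z\in\Sigma$, extend a minimizing geodesic from $p$ to $z$ up to its cut point $q\in C_p$. Then

$$
d(p,z)+d(z,q)=d(p,q)\le R,
$$

so $d(p,z)\le R-r$ or $d(z,q)<r$. Therefore

$$
\Sigma=\overline B(p,R-r)\cup B(C_p,r),
$$

and Lemmas 3 and 4 give (3). Taking $r=R/2$ gives

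$$
A\le\frac\pi2R^2+R\ell\le\frac\pi2D^2+D\ell .
$$

Since $\rho\le D$, this proves (4). ∎

For an ellipsoid with $p$ an umbilic, $C_p$ is a single point (see [7]). The proof then says simply that two balls of radius $D/2$ cover the surface.

## 3. Proof of Theorem 2

The polar coordinates $0<t<c(\theta)$ cover $\Sigma$ up to a null set, and $dA=F\,dt\,d\theta$. Along each ray,

$$
F''=-KF,\qquad F(0)=0,\qquad F'(0)=1;
$$

see [5, Chapter III]. Fix $\theta$ and write $c=c(\theta)$. Taylor's formula with integral remainder, applied to $F$ and to its primitive, gives

$$
F(c)=c-\int_0^c(c-t)KF\,dt,\qquad 2\int_0^cF\,dt=c^2-\int_0^c(c-t)^2KF\,dt .
$$

Divide these identities by $c$ and $c^2$ respectively, and integrate over $\theta$. With $u=1-t/c(\theta)$ we obtain

$$
\int_\Sigma uK\,dA=2\pi-M_p,\qquad \int_\Sigma u^2K\,dA=2\pi-2\int_\Sigma\frac{dA}{c^2}\le2\pi-\frac{2A}{R^2}.
$$

The measure $K\,dA$ is nonnegative, and by Gauss–Bonnet its total mass is $2\pi\chi(\Sigma)\le4\pi$. The Cauchy–Schwarz inequality for this measure gives

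$$
(2\pi-M_p)^2\le4\pi\Big(2\pi-\frac{2A}{R^2}\Big).
$$

This rearranges to $A/R^2\le\pi/2+M_p/2-M_p^2/(8\pi)$, as required. ∎

## 4. Two complements

### 4.1. Ricci curvature, without Toponogov's theorem

Fact (b) is only a convenience. It can be replaced by the bound $F\le t$, which follows at once from $F''\le0$. We give the argument in all dimensions.

Let $N$ be a closed connected manifold of dimension $n\ge2$ with $\mathrm{Ric}\ge0$, and keep the notation $d,D,\rho,\ell$. Let $\omega_k$ be the volume of the unit ball in $\mathbb R^k$. By Bishop's inequality [5, Chapter III], the volume density in polar coordinates is at most $t^{n-1}$ up to the cut time. So closed balls of radius $r$ have volume at most $\omega_nr^n$. We claim that

$$
\operatorname{vol}\big(B(y,r)\setminus B(x,r)\big)\le\omega_{n-1}r^{n-1}d(x,y).\tag{5}
$$

Fix $0<t_0<\min(r/2,\rho)$. The function $d$ is smooth near the compact set of pairs at distance $t_0$. Let $x=\exp_yv$ with $|v|$ small. For a unit vector $\theta\in T_yN$ and $t\ge t_0$, the first variation formula gives

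$$
d(x,\exp_yt\theta)\le d(x,\exp_yt_0\theta)+t-t_0\le t-\langle v,\theta\rangle+\Lambda|v|^2,
$$

with $\Lambda$ independent of $y,v,\theta,t$.

Suppose a point of $B(y,r)\setminus B(x,r)$ has polar coordinates $(t,\theta)$ about $y$. Then $t\ge r-|v|\ge t_0$, and hence

$$
r+\langle v,\theta\rangle-\Lambda|v|^2\le t<r.
$$

The volume of the set of such points is therefore at most

$$
r^{n-1}\int_{S^{n-1}}\big(\langle-v,\theta\rangle_++\Lambda|v|^2\big)\,d\theta=\omega_{n-1}r^{n-1}|v|+O(|v|^2).
$$

For arbitrary $x,y$, cut a minimizing geodesic from $x$ to $y$ into $m$ equal pieces and add the estimates for consecutive balls. The total error is $O(1/m)$, which proves (5).

The proofs of Lemma 4 and Theorem 1 now apply with these constants, and give

$$
\frac{\operatorname{vol}N}{D^n}\le\frac1{2^{n-1}}\Big(\omega_n+\omega_{n-1}\frac{\ell}{D}\Big).
$$

For $n\ge3$ the length $\ell$ may be infinite. When some cut locus is a point, this is the bound proposed in [7, Conjecture 2].

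### 4.2. Sharpness

If $\lambda=\ell/R<\pi$, the best choice in (3) is $r=R/2-\ell/(2\pi)$. It gives

$$
\frac A{R^2}\le\frac\pi2+\lambda-\frac{\lambda^2}{2\pi}.\tag{6}
$$

**Proposition 5.** *For every $\lambda\in[0,\pi)$ there is a sequence of smooth pointed spheres with $K\ge0$ along which $\ell/R\to\lambda$ and $A/R^2$ tends to the right side of* (6).

*Proof.* Fix $b>0$ and $\ell\ge0$ with $\ell/(2b+\ell/\pi)=\lambda$, and let $I=[-\ell/2,\ell/2]\times\{0\}$. The model is the planar $b$-neighbourhood of $I$, glued to a flat disc of the same perimeter. We smooth it in two steps.

*The domain.* Let $0<\varepsilon<1$, and let $g$ be a smooth even convex function with $g(s)=\ell|s|/2$ for $|s|\ge\varepsilon$. Put $\beta(s)=b+g(s)-sg'(s)$, so that $b\le\beta\le b+\ell\varepsilon/2$. Writing $s=\cos\varphi$, the function $h(\varphi)=b+g(s)$ satisfies

$$
h+h''=\beta(s)+g''(s)\sin^2\varphi>0 .
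$$

So $h$ is the support function of a smooth convex domain $\Omega$. The boundary point with outer normal $\nu=(\cos\varphi,\sin\varphi)$ is $(g'(s),0)+\beta(s)\nu$.

By convexity of $g$, the disc with centre $(g'(s),0)$ and radius $\beta(s)$ has support function at most $h$, so it lies in $\Omega$. It touches $\partial\Omega$ at the points with parameters $\pm\varphi$, and along an arc if $\varphi\in\{0,\pi\}$. Hence each inward normal minimizes the distance to $\partial\Omega$ exactly until it reaches $(g'(s),0)$. These end points fill $I$.

*The seam.* Let $2\pi a$ be the perimeter of $\Omega$, and let $k(\theta)>0$ be the curvature of $\partial\Omega$ at arclength $a\theta$. Glue $\Omega$ to a flat disc of radius $a$ with centre $p$, and let $t$ be the distance from $p$. Near the seam the metric is $dt^2+F^2d\theta^2$, where

$$
F=t-(1+ak(\theta))\,(t-a)_+ .
$$

Replace $(t-a)_+$ by a smooth convex function that agrees with it for $|t-a|\ge\delta$, where $\delta$ is small. The new metric is smooth, and $K=-F_{tt}/F\ge0$. The function $t$ is still 1-Lipschitz and the $t$-lines still have unit speed, so $t$ is still the distance from $p$. Thus $C_p=I$ and $R=a+\max\beta$.

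Let $\delta\to0$ and then $\varepsilon\to0$. In the limit,

$$
a=b+\ell/\pi,\qquad R=a+b,\qquad A=\pi a^2+\pi b^2+2b\ell .
$$

This is equality in (3) with $r=b=R/2-\ell/(2\pi)$, and hence equality in (6). ∎
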